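# The theta operator on unitary Shimura varieties: vector weights, kernel and theta cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Shalit and Goren constructed a derivation $\Theta$ of weight $p+1$ on Picard modular forms modulo an inert prime. We construct it for every CM field, signature and unramified prime, and for vector weights, with no extra factor of a Hasse invariant. At an inert prime of an imaginary quadratic field, in unequal signature, we show that our class of weights is the largest possible. We determine the kernel of $\Theta$ as a sheaf, and in signature $(n,1)$ we locate the drop in the theta cycle. For Picard surfaces we find exactly the weights in which $\Theta$ is injective at all levels.

## 1. Introduction

### 1.1. Previous work

Katz [Ka2] proved three facts about elliptic modular forms modulo $p$:

1. The operator $\theta$ is a holomorphic derivation of weight $p+1$.
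2. A form in its kernel is a $p$-th power times a power of the Hasse invariant.
3. It raises the filtration $k$ by exactly $p+1$ if and only if $p\nmid k$.

Analogues for Hilbert modular forms are in [AG] and [Di].

The main theorem of de Shalit and Goren [dSG1] is the first statement for Picard modular forms at an inert prime. Their $\Theta$ kills the Hasse invariant and acts as $q\,d/dq$ on Fourier–Jacobi expansions. They leave open when the filtration drops [dSG1, §4.1]. The best later results known to us are these.

- De Shalit and Goren [dSG2] prove holomorphy in any signature over an imaginary quadratic field, for scalar weights. Their open problems (ii) and (iii) ask for holomorphy in vector weights and for a description of the kernel.
- Eischen and Mantovan [EM] treat all CM fields and certain vector weights. Their operators carry a factor of a Hasse invariant, and they note that the weight shift in [dSG1, dSG2] is smaller.
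- Ortiz [Or] constructs operators in all weights on flag spaces of Hodge type. He proves a divisibility criterion for those attached to simple roots. Under a vanishing assumption he proves injectivity in generic $p$-restricted weights. The scalar weights studied below are not generic in his sense.

### 1.2. Arbitrary signature

Let $K$ be a CM field, $p$ a prime unramified in $K$, and $\kappa=\overline{\mathbb F}_p$. Let $X/\kappa$ be the PEL moduli scheme of a hermitian space over $K$, of neat level hyperspecial at $p$. Let $A$ be its universal abelian scheme, with Hodge filtration $\omega\subset H=H^1_{dR}(A/X)$.

For $\tau:\mathcal O_K\to\kappa$, let $\omega_\tau\subset H_\tau$ be the $\tau$-parts, and define $\tau'$ by $\tau'(\cdot)^p=\tau(\cdot)$. Kodaira–Spencer and the Verschiebung $V$ give
$$\psi_\tau:\Omega^1_X\twoheadrightarrow\omega_\tau\otimes\omega_{\bar\tau}\xrightarrow{1\otimes V}\mathcal G_\tau:=\omega_\tau\otimes\omega_{\bar\tau'}^{(p)}.$$
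A representation $\rho$ of $\prod_\upsilon GL_{\operatorname{rk}\omega_\upsilon}$ over $\kappa$ defines an automorphic bundle $\mathcal E_\rho$. Call $\rho$ *$\tau$-admissible* if $d\rho$ kills $\mathfrak{sl}(\omega_{\bar\tau})$. This holds, for example, if the weight is scalar at $\bar\tau$ and arbitrary at all other embeddings.

When $K$ is imaginary quadratic and $p$ is inert, we write $\mathcal Q=\omega_\tau$, $\mathcal P=\omega_{\bar\tau}$ and $\mathcal L=\det\mathcal Q$. We then assume $n=\operatorname{rk}\mathcal P>m=\operatorname{rk}\mathcal Q\ge1$. Put
$$W=V^{(p)}V:H_\tau\to\mathcal Q^{(p^2)},\qquad h=\det(W|_{\mathcal Q})\in H^0(X,\mathcal L^{p^2-1}),\qquad Z=\operatorname{div}h.$$
On the $\mu$-ordinary locus $X\setminus Z$, the bundle $U=\ker W$ is a horizontal complement to $\mathcal Q$. This is the analogue of the unit-root splitting. It gives connections on $\mathcal Q\cong H_\tau/U$ and $\mathcal P^\vee\cong U$, hence a connection $\nabla^\mu$ on every $\mathcal E_\rho$. The $\mu$-ordinary theta operator is $\Theta^\mu=(1\otimes\psi_\tau)\nabla^\mu$.

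**Theorem A.**

1. For every $\tau$-admissible $\rho$ there is a canonical differential operator $\Theta_\tau:\mathcal E_\rho\to\mathcal E_\rho\otimes\mathcal G_\tau$ on all of $X$. It equals $\psi_\tau\circ d$ on functions, is functorial in $\rho$, satisfies the Leibniz rule, and kills the section $V|_{\omega_\tau}$ of $\omega_\tau^\vee\otimes\omega_{\tau'}^{(p)}$.
2. In the imaginary quadratic case above, $\Theta^\mu$ extends to an operator on the sheaf $\mathcal E_\rho$ over $X$ if and only if $\rho$ is $\tau$-admissible. It then equals $\Theta_\tau$. Otherwise it has a simple pole along every component of $Z$. On $\mathcal L^k$ it is the operator of de Shalit and Goren.

Fix a CM type $\Sigma$, and let $\mathbb B\to X$ be the bundle of frames $(q_{\tau,i})_i$ of the $\omega_\tau$ for $\tau\in\Sigma$. If $\rho$ involves only these factors, sections of $\mathcal E_\rho$ are equivariant vector-valued functions on $\mathbb B$. Choose local bases $(e_{\tau,j})_j$ of $\omega_{\tau'}$ and write
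$$Vq_{\tau,i}=\sum_j w_{\tau,ji}\,e_{\tau,j}^{(p)}.$$

**Theorem B.** Such a section is killed by all $\Theta_\tau$, $\tau\in\Sigma$, if and only if its coordinates lie in $\mathcal O_{\mathbb B}^p[w]$. This ring is free over $\mathcal O_{\mathbb B}^p$ on the monomials in the $w_{\tau,ji}$ with all exponents less than $p$.

### 1.3. Signature $(n,1)$

Now let $K$ be imaginary quadratic, $p$ odd and inert, $m=1$ and $n\ge2$. The case $n=2$ is that of [dSG1]. Put $M_k=H^0(X,\mathcal L^k)$, so that $\Theta=\Theta_\tau$ maps $M_k$ to $M_{k+p+1}$.

A section $G$ of $\mathcal L^b\otimes\operatorname{Sym}^j(\mathcal P^\vee)$ is an $\mathcal L^b$-valued polynomial on $\mathcal P$. Evaluating $G^{(p)}$ on the section $V|_{\mathcal L}$ of $\mathcal P^{(p)}\otimes\mathcal L^{-1}$ defines a $p$-linear map
$$\Phi:\mathcal L^b\otimes\operatorname{Sym}^j(\mathcal P^\vee)\to\mathcal L^{pb-j}.$$
For example, $\Phi(g)=g^p$ for scalar $g$, and $\Phi(V|_{\mathcal P})=h$. Let $T^j$ be the degree $j$ part of the quotient of $\operatorname{Sym}(\mathcal P^\vee)$ by the $p$-th powers of linear forms.

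**Theorem C.** Let $k\ge1$, and write $k=ap-r$ with $0\le r\le p-1$.

1. The sheaf $\ker(\Theta|\mathcal L^k)$ is the sum of the images of $\Phi$ with $pb-j=k$. It has a filtration with graded pieces $\mathcal L^{a+i}\otimes T^{r+ip}$, $i\ge0$.
2. The map $\Phi:H^0(X,\mathcal L^a\otimes\operatorname{Sym}^r(\mathcal P^\vee))\to\ker(\Theta|M_k)$ is injective. It is bijective if $k<(p-1)(p-n)$.
3. If $a\le r$, then $\Theta$ is injective on $M_k$.
4. If $r=0$ or $a\ge r+n-1$, then $\Theta$ is not injective on $M_k$ once the prime-to-$p$ level is deep enough.

For $n\ge3$, parts 3 and 4 leave the range $0<r<a<r+n-1$ undecided. For Picard surfaces they cover every weight.

**Corollary.** Let $n=2$ and $k\ge1$. Then $\Theta$ is injective on $M_k$ at every level prime to $p$ if and only if
$$k=k_0+k_1p\quad\text{with}\quad k_0\ge1,\quad k_1\ge0,\quad k_0+k_1\le p-1.$$

Thus the first weight prime to $p$ in which injectivity can fail is $2p-1$, well below the weight $p^2-1$ of $h$.

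We will see that $\Theta^p=h\Theta$. For $f\in M_k$ not divisible by $h$, let $d(f)\in\{1,\dots,p\}$ be the least $i$ with $h\mid\Theta^if$. This is the step at which the filtration first drops. Write $[t]\in\{0,\dots,p-1\}$ for the residue of $t$ modulo $p$.

**Theorem D.**

1. At each superspecial point $x$ there are formal coordinates $u_1,\dots,u_n$ and a generator $\ell$ of $\mathcal L$ such that $h=(\sum u_i^{p+1})\ell^{p^2-1}$ and
$$\Theta(P\ell^k)\equiv(k+j)P\ell^{k+p+1}\pmod h$$
for every homogeneous polynomial $P(u)$ of degree $j$.
2. Expand $f|_Z=\sum_jf_{x,j}\ell^k$ at $x$, with $f_{x,j}$ of degree $j$ in $\kappa[u]/(\sum u_i^{p+1})$. Then
$$d(f)=1+\max\{[-k-j]:\ x\text{ superspecial},\ f_{x,j}\ne0\}.$$
3. For every sufficiently large $k$, all values $1,\dots,p$ of $d(f)$ occur in $M_k$, and all values $1,\dots,p-1$ occur in $\Theta M_{k-p-1}$.
4. In the weights of Theorem C(3), $d(f)=p$ unless $\Theta^{p-1}f=hf$.

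This answers the question of [dSG1, §4.1]. Katz's condition $p\mid k$ is replaced by $p\mid k+j$ for all Taylor degrees $j$ that occur. In large weight, the weight alone places no restriction on the drop.

## 2. Construction and local kernel

We use the following standard properties of the Gauss–Manin connection $\nabla$.

- **(S1)** The polarization pairs $H_\tau$ perfectly and horizontally with $H_{\bar\tau}$, and $\omega_\tau^\perp=\omega_{\bar\tau}$.
- **(S2)** The map $V:H_\tau\to\omega_{\tau'}^{(p)}$ is surjective. It is horizontal for the canonical connection on the target, which kills all sections $e^{(p)}$. Its kernel $C_\tau$ satisfies $C_\tau^\perp=C_{\bar\tau}$.
- **(S3)** For any CM type $\Sigma$, $\nabla$ induces $T_X\cong\bigoplus_{\tau\in\Sigma}\mathcal Hom(\omega_\tau,H_\tau/\omega_\tau)$.

By (S2), the pairing $(c,Vy)\mapsto\langle c,y\rangle$ identifies $C_\tau$ with the dual of $\omega_{\bar\tau'}^{(p)}$. Hence
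$$\mathcal G_\tau^\vee=\mathcal Hom(\omega_\tau,C_\tau).$$
The construction below extends Katz's use of the conjugate filtration. Its vector fields are closely related to the $V$-foliations of [GdS].

**Proof of Theorem A(1).** Let $\phi:\omega_\tau\to C_\tau$ be a local section of $\mathcal G_\tau^\vee$. By (S3) there is a unique vector field $\xi_\phi$ such that
$$\nabla_{\xi_\phi}q\equiv\phi(q)\pmod{\omega_\tau}\quad(q\in\omega_\tau),\qquad \nabla_{\xi_\phi}\omega_\upsilon\subset\omega_\upsilon\quad(\upsilon\ne\tau,\bar\tau).$$
For $y\in\omega_{\bar\tau}$ we have $\langle\nabla_{\xi_\phi}q,y\rangle=\langle\phi(q),y\rangle$. So $\phi\mapsto\xi_\phi$ is the transpose of $\psi_\tau$. Define
$$D_\phi=\nabla_{\xi_\phi}-\phi\ \text{ on }\omega_\tau,\qquad D_\phi=\nabla_{\xi_\phi}\ \text{ on }\omega_\upsilon\quad(\upsilon\ne\tau,\bar\tau).\tag{1}$$
These operators preserve the stated bundles. They are *partial connections*: they are $\mathcal O_X$-linear in $\phi$, and $D_\phi(gs)=\xi_\phi(g)s+gD_\phi s$.

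If $\omega_{\bar\tau}\ne0$, then (1) and $\nabla$ give a partial connection on
$$\det\omega_{\bar\tau}=\det\omega_\tau\otimes(\det H_\tau)^{-1}.$$
Locally, choose a partial connection on $\omega_{\bar\tau}$ inducing this one. Two choices differ by endomorphisms of trace zero.

We obtain a partial connection on $\mathcal E_\rho$. In local frames it is $\xi_\phi+d\rho(\Gamma_\phi)$, where $\Gamma_\phi$ is the collection of connection matrices. If $\rho$ is admissible, it does not depend on the choice, so it is globally defined. Define $\Theta_\tau$ by $(\Theta_\tau f)(\phi)=D_\phi f$.

Functoriality and the Leibniz rule are immediate. Since $V\phi=0$, (S2) gives $VD_\phi q=\nabla_{\xi_\phi}Vq$. This says that $\Theta_\tau$ kills $V|_{\omega_\tau}$. ∎

**Lemma 1.** The differentials $dw_{\tau,ji}$ are linearly independent at every point of $\mathbb B$. The vector fields annihilating them are spanned by the fields $\zeta_\phi$, for $\tau\in\Sigma$ and $\phi\in\mathcal G_\tau^\vee$, defined by
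$$\nabla_{\zeta_\phi}q_{\tau,i}=\phi(q_{\tau,i}),\qquad\nabla_{\zeta_\phi}q_{\upsilon,i}=0\quad(\upsilon\in\Sigma\setminus\{\tau\}).$$

*Proof.* Consider the map
$$T_{\mathbb B}\to\bigoplus_{\tau\in\Sigma}\mathcal Hom(\omega_\tau,H_\tau)_{\mathbb B},\qquad\zeta\mapsto(q_{\tau,i}\mapsto\nabla_\zeta q_{\tau,i}).$$
It identifies the vertical fields with $\bigoplus\mathcal End(\omega_\tau)$ and induces (S3) on the quotient. So it is an isomorphism. By (S2),
$$V\nabla_\zeta q_{\tau,i}=\sum_j\zeta(w_{\tau,ji})e_{\tau,j}^{(p)}.$$
Thus $dw$ is composition with $V$, which is surjective with kernel $\bigoplus\mathcal Hom(\omega_\tau,C_\tau)$. ∎

**Proof of Theorem B.** The field $\zeta_\phi$ lifts $\xi_\phi$. For a section $s=\sum f_iq_{\upsilon,i}$ of $\omega_\upsilon$ with $\upsilon\in\Sigma$, formula (1) gives $D_\phi s=\sum\zeta_\phi(f_i)q_{\upsilon,i}$. So on every associated bundle, $D_\phi$ acts by applying $\zeta_\phi$ to the coordinates.

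By Lemma 1 we can locally complete $w$ to étale coordinates $(w,t)$ on $\mathbb B$. These form a $p$-basis, and the $\zeta_\phi$ span the same module as the $\partial/\partial t_i$. Their common kernel is therefore $\mathcal O_{\mathbb B}^p[w]$, with the stated basis. ∎

## 3. Proof of Theorem A(2)

Put $\mathsf H=W|_{\mathcal Q}$. On $X\setminus Z$, the projection to $\mathcal Q$ along $U$ is $\pi=\mathsf H^{-1}W$. Since $C_\tau\subset U$,
$$\nabla^\mu_{\xi_\phi}q=\pi(D_\phi q+\phi(q))=D_\phi q.$$
The isomorphism $\det H_\tau\cong\det U\otimes\det(H_\tau/U)$ is horizontal, so the two partial connections also agree on $\det\mathcal P$. Hence $\Theta^\mu=\Theta_\tau$ for admissible $\rho$.

The map $W$ is horizontal and kills $C_\tau$, so $\Theta_\tau h=0$. On the étale cover of $X\setminus Z$ where $\sigma^{p^2-1}=h$, it follows that $\Theta_\tau\sigma=0$. Therefore $\Theta_\tau f=\sigma^k\psi_\tau(d(f/\sigma^k))$ for $f\in\mathcal L^k$. This is the definition of de Shalit and Goren.

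We next describe a general point of $Z$, which is nonempty by [VW]. Apply Lemma 1 with $\Sigma=\{\bar\tau\}$. It shows that the matrix of $V|_{\mathcal P}$ defines a smooth map from the frame bundle of $\mathcal P$ to $m\times n$ matrices. So $V|_{\mathcal P}$ is surjective outside codimension $n-m+1\ge2$.

Where it is surjective, $W$ is surjective and $C_\tau\ne\mathcal Q$. Let $v$ be the matrix of $V|_{\mathcal P}$ in local bases. On the frame bundle of $\mathcal Q$, the matrix of $\mathsf H$ is $v^{(p)}w$, with differential $v^{(p)}dw$. By Lemma 1 it defines a smooth map to $m\times m$ matrices on this locus. Consequently **$Z$ is reduced**, and $\mathsf H$ has rank $m-1$ at a general point of each component of $Z$.

Choose a local splitting $s:\mathcal P^\vee=H_\tau/\mathcal Q\to H_\tau$, and let a bar denote reduction modulo $\mathcal Q$. For $y\in\mathcal P^\vee$,
$$\nabla^\mu_{\xi_\phi}y=\overline{\nabla_{\xi_\phi}(sy-\pi sy)}=\overline{\nabla_{\xi_\phi}sy}-h^{-1}N_\phi y,\qquad N_\phi=\bar\phi\circ\operatorname{adj}(\mathsf H)\circ W\circ s.$$
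So on $\mathcal E_\rho$ the polar part is $-h^{-1}d\rho(N_\phi)$. There is no pole on $\det\mathcal P$, so $\operatorname{tr}N_\phi$ vanishes on $Z$.

At a general point of $Z$, the map $\operatorname{adj}(\mathsf H)$ has rank one and kills $W(\mathcal Q)$. Since $W$ is surjective, $\operatorname{adj}(\mathsf H)Ws$ has rank one. Since $C_\tau\not\subset\mathcal Q$, we can choose $\phi$ so that $N_\phi$ has rank one. It is then nilpotent.

The conjugates of a rank one nilpotent matrix span $\mathfrak{sl}_n$, and $\ker d\rho$ is stable under conjugation. So the pole vanishes along a component of $Z$ only if $\rho$ is admissible. ∎

## 4. Geometry in signature $(n,1)$

From now on we are in the setting of §1.3. We use these facts from [La1, La2].

- The minimal compactification $X^*$ is normal and projective with finite boundary, and $\det\omega$ extends to an ample bundle on it.
- There is a smooth projective toroidal compactification $\bar X$, which lifts to a smooth proper integral model. The scheme $A$ extends to a semi-abelian scheme over it.
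- Sections of automorphic bundles extend to the toroidal compactification (Koecher's principle), both over $\kappa$ and analytically over $\mathbb C$.

At the boundary, $\mathcal L$ is part of the cotangent space of the torus, on which $V$ is invertible. So $h$ does not vanish there, and $Z$ is projective.

A point $x$ is superspecial when $V|_{\mathcal L}$ vanishes at $x$, that is, when $C_\tau=\mathcal L$ at $x$. Taking orthogonal complements, this is equivalent to the vanishing of $V|_{\mathcal P}$. For local bases $\ell$ of $\mathcal L$ and $e_i$ of $\mathcal P$, write
$$V\ell=\sum u_ie_i^{(p)},\qquad Ve_i=u_i^*\ell^{(p)},\qquad h=\Big(\sum(u_i^*)^pu_i\Big)\ell^{p^2-1}.\tag{2}$$
By Lemma 1 for $\tau$ and for $\bar\tau$, both $(u_i)$ and $(u_i^*)$ are regular systems of parameters at a superspecial point.

The functions on the frame bundle $\mathbb B$ of $\mathcal L$ form the graded ring $\mathcal R=\bigoplus_{k\in\mathbb Z}\mathcal L^k$. Here $w_i=u_i\ell^{-1}$ has weight $-1$. By Lemma 1, $\Theta$ is a nowhere vanishing vector field on $\mathbb B$, spanning the fields that kill the $w_i$.

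**Lemma 2.** A power of $\mathcal L$ extends to an ample bundle on $X^*$. Every connected component of $X$ meets $Z$, and every irreducible component of $Z$ contains a superspecial point.

*Proof.* In $K$-theory, (S1) and (S2) give
$$[H_\tau]=[\mathcal L]+[\mathcal P^\vee]=[\mathcal L^{-p}]+[\mathcal P^{(p)}]=[(H_\tau^\vee)^{(p)}].$$
So $(\det H_\tau)^{p+1}$ is trivial and $\mathcal L^{2(p+1)}\cong(\det\omega)^{p+1}$. This proves the first claim.

If a component of $X$ missed $Z$, a power of $\det\omega$ would be trivial on it. It would then be trivial on its closure in $X^*$, contradicting ampleness.

The same identity gives $c_i(H_\tau)=(-p)^ic_i(H_\tau)$, so $c(H_\tau)=1$ with rational coefficients. Thus $c(\mathcal P)=(1-\lambda)^{-1}$, where $\lambda=c_1(\mathcal L)$.

Suppose a component $Z_0$ of $Z$ has no superspecial point. On $Z_0$, the complex $\mathcal L\to\mathcal P^{(p)}\to\mathcal L^{p^2}$ has as its only cohomology a vector bundle of rank $n-2$. Its total Chern class is
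$$\frac1{(1+\lambda)(1-p\lambda)(1+p^2\lambda)}.$$
The coefficient of $\lambda^{n-1}$ is congruent to $\pm1$ modulo $p$, and $\lambda^{n-1}\cdot Z_0>0$. This is impossible for a bundle of rank $n-2$. ∎

The next lemma supplies many modular curves through a superspecial point. They are special cycles in the sense of Kudla and Rapoport [KR].

**Lemma 3.** Let $x$ be superspecial. There is a family of smooth projective connected pointed curves $(Y,y)\to(\bar X,x)$ with the following properties.

(a) On $Y$ we have $\mathcal P=\mathcal N\oplus\mathcal O^{n-1}$ with $V\mathcal L\subset\mathcal N^{(p)}$ and $\deg\mathcal N=\deg\mathcal L>0$. Exactly $(p-1)\deg\mathcal L$ points of $Y$ map to superspecial points. These are the zeros of $h|_Y$, and each has order $p+1$.

(b) The maps are unramified at $y$, and only finitely many tangent lines at $x$ occur.

(c) An element of $\widehat{\mathcal O}_{X,x}$ that vanishes on every germ $(Y,y)$ is zero.

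*Proof.* Let $E/\kappa$ be a supersingular elliptic curve with an $\mathcal O_K$-action of type $\bar\tau$, and let $\bar E$ be the same curve with the conjugate action. The polarized $p$-divisible group of $A_x$, with its action, is that of $E^n\times\bar E$ (see [Vo]). By Tate's theorem, the positive definite hermitian form on $\Lambda=\operatorname{Hom}_{\mathcal O_K}(E,A_x)$ therefore has rank $n$ modulo $p$.

Call $\mathbf v=(v_1,\dots,v_s)\in\Lambda^s$ *good* if the $v_i$ are orthogonal with norms prime to $p$. By Gram–Schmidt, every good system extends to one of length $n$.

Let $s\le n-1$. Consider the scheme of points of $X$ equipped with $s$ $\mathcal O_K$-linear maps $E\to A$ having the same Gram matrix as $\mathbf v$. It is finite and unramified over $X$ [KR, §2]. Let $X_{\mathbf v}$ be its connected component through $y=(x,\mathbf v)$.

Over $X_{\mathbf v}$ there is a prime-to-$p$ isogeny between $A$ and $E^s\times A'$, with $A'$ of signature $(n-s,1)$. By Serre–Tate theory, deforming a point of $X_{\mathbf v}$ is the same as deforming $A'[p^\infty]$ with its structures. So $X_{\mathbf v}$ is smooth of dimension $n-s$, and (S1)–(S3), hence Lemma 1, hold for $A'$. We take for $Y$ the smooth completions of the curves $X_{\mathbf v}$ with $s=n-1$.

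(a) The maps between $E^{n-1}$ and $A$ extend to the semi-abelian scheme over $Y$. They give the splitting of $\mathcal P$, with $\mathcal N$ coming from $A'$. Verschiebung restricts to maps $\mathcal L\to\mathcal N^p$ and $\mathcal N\to\mathcal L^p$.

Neither map vanishes at the added points, since these lie over the boundary. Elsewhere both vanish exactly at the superspecial points, and their zeros are simple by Lemma 1. The number of these points is therefore
$$p\deg\mathcal N-\deg\mathcal L=p\deg\mathcal L-\deg\mathcal N.$$
This proves (a).

(b) By Grothendieck–Messing theory, whether $v\in\Lambda$ extends to a given first-order deformation depends only on its action on $H^1_{dR}$. So the tangent line depends only on $\mathbf v$ modulo $p$.

(c) Write $\widehat X_{\mathbf v}$ for the formal germ of $X_{\mathbf v}$, viewed inside that of $X$ at $x$. We show by descending induction on $s$ that the given element vanishes on every $\widehat X_{\mathbf v}$. The case $s=0$ is the claim.

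Let $s\le n-2$, and extend $\mathbf v$ to a good system $v_1,\dots,v_n$. For $t\in p\mathbb Z$ put $v(t)=v_{n-1}+tv_n$. Each $\widehat X_{(\mathbf v,v(t))}$ is a smooth divisor in $\widehat X_{\mathbf v}$. It suffices to show that these infinitely many divisors are distinct.

Suppose those for $t\ne t'$ coincide. Then the $n$ independent maps $v_1,\dots,v_{n-2},v(t),v(t')$ all extend over the germ of the curve attached to $(v_1,\dots,v_{n-2},v(t))$. The generic fibre of $A$ over this germ then contains an abelian subvariety isogenous to $E^n$, so it has $p$-rank at most one. But by (a), the surface $A'$ is generically ordinary. This is a contradiction. ∎

## 5. Proof of Theorem C(1)–(3)

**Part 1.** By Theorem B, a local section $f$ of $\mathcal L^k$ is killed by $\Theta$ exactly when it can be written as
$$f=\sum_\beta g_\beta^p\,w^\beta,\qquad 0\le\beta_i<p,\quad|\beta|\equiv r\ (\mathrm{mod}\ p),\quad g_\beta\in\mathcal L^{(k+|\beta|)/p}.\tag{3}$$
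This expression is unique. If $z_i$ is the basis dual to $e_i$, then $\Phi(gz^\beta)=g^pw^\beta$.

Filter the kernel by the sums of the images of $\Phi$ in degrees at most $j$. Since $w_i^p\in\mathcal R^p$, this is the filtration by $|\beta|\le j$ in (3). So $\Phi$ identifies its graded pieces with the $\mathcal L^{a+i}\otimes T^{r+ip}$.

**Part 2.** Injectivity follows from part 1, because $T^r=\operatorname{Sym}^r(\mathcal P^\vee)$. For surjectivity it suffices to show that the other graded pieces have no global sections.

Such a piece is $\mathcal L^b\otimes T^j$ with $p\le j\le n(p-1)$ and $pb=k+j$. The bound on $k$ gives $b<p-1$. Let $G$ be a global section, extended to $\bar X$. Fix a connected component of $X$ and, by Lemma 2, a superspecial point $x$ in it.

On each curve $Y$ of Lemma 3, $T^j$ is a direct sum of copies of the $\mathcal N^{-s}$ with $0\le s\le p-1$. The components of $G$ with $s=p-1$ vanish, because $\mathcal L^b\otimes\mathcal N^{1-p}$ has negative degree. So the $(p-1)$-st derivative of the truncated polynomial $G$ in the direction $\mathcal N$ is zero.

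Since $V\ell\in\mathcal N^{(p)}$ on $Y$, the section
$$\Big(\sum_iu_i\,\partial/\partial z_i^{(p)}\Big)^{p-1}G^{(p)}=\sum_{|\gamma|=p-1}\frac{(p-1)!}{\gamma!}\,u^\gamma\,(\partial_z^\gamma G)^{(p)}$$
vanishes on every germ $(Y,y)$. By Lemma 3(c) it vanishes near $x$.

The $u^\gamma$ are linearly independent over $p$-th powers, so $\partial_z^\gamma G=0$ whenever $|\gamma|=p-1$. The monomials in $G$ have degree at least $p-1$ and all exponents less than $p$. Hence $G=0$ near $x$, and so on the whole component.

**Part 3.** Here $1\le r\le p-1$ and $k\le r(p-1)$. Let $f\in M_k$ satisfy $\Theta f=0$. By (3), $f$ vanishes to order at least $r$ at every superspecial point. Fix a component and a point $x$ as before.

If $k<r(p-1)$, Lemma 3(a) shows that $f|_Y$ has more zeros than its degree allows. So $f|_Y=0$ for every $Y$, and $f=0$ by Lemma 3(c).

Suppose $k=r(p-1)$. By Lemma 3(a), $f^{p+1}/h^r$ is a function without poles on $Y$, hence a constant $c_Y$. At $x$, the forms $f$ and $h$ vanish to orders at least $r$ and $p+1$, and $h|_Y$ has order exactly $p+1$. So $c_Y$ is computed from the Taylor terms of these two degrees, and depends only on the tangent line of $Y$.

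By Lemma 3(b), the $c_Y$ take finitely many values $c_1,\dots,c_N$. By Lemma 3(c),
$$\prod_i(f^{p+1}-c_ih^r)=0.$$
The component is irreducible, so $f^{p+1}=ch^r$ on it for some $c$. Since $h$ has a simple zero along a divisor there and $p+1\nmid r$, we must have $c=0$. Thus $f=0$. ∎

## 6. Proof of Theorem C(4)

We construct forms in characteristic zero from derivatives of theta functions. The method of restricting theta functions to the ball goes back to Shimura [Sh].

Let $\Gamma\backslash\mathfrak B$ be a component of the complex fibre, where $\mathfrak B$ is the $n$-ball. Neatness gives $\Gamma\subset SU(n,1)$, so $\det\mathcal P\cong\mathcal L$ equivariantly.

**Lemma 4.** Fix $r\ge0$ and a point of $\mathfrak B$. After increasing the level away from $p$, the $\Gamma$-invariant holomorphic sections of $\mathcal L\otimes\operatorname{Sym}^r\mathcal P$ span the fibre at that point.

*Proof.* Put $g=n+1$. A symplectic basis of $H_1(A,\mathbb Z_{(p)})$ gives a period map $\Omega$ from $\mathfrak B$ to Siegel space, and identifies $\operatorname{Lie}A$ with $\mathbb C^g$. Increasing the level away from $p$, we may assume $\Gamma\subset Sp_{2g}(\mathbb Z)$.

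Let $Q(z)={}^tz(\operatorname{Im}\Omega)^{-1}z$. For $\epsilon=(\epsilon',\epsilon'')\in\mathbb R^{2g}$ put
$$\vartheta_\epsilon(\Omega,z)=e^{\pi Q(z)/2}\sum_{\nu\in\mathbb Z^g+\epsilon'}\exp\big(\pi i\,{}^t\nu\Omega\nu+2\pi i\,{}^t\nu(z+\epsilon'')\big).$$
Suppose $\epsilon\in\mathbb Z[1/2]^{2g}$, and let $\gamma\in Sp_{2g}(\mathbb Z)$ be congruent to $1$ modulo a large power of $2$, with lower blocks $\gamma_3,\gamma_4$. The classical transformation law [Ig] reads
$$\vartheta_\epsilon\big(\gamma\Omega,{}^t(\gamma_3\Omega+\gamma_4)^{-1}z\big)=J(\gamma,\Omega)\,\vartheta_\epsilon(\Omega,z),$$
where $J$ is independent of $\epsilon$ and $J^2=\det(\gamma_3\Omega+\gamma_4)$. The factor $e^{\pi Q/2}$ cancels the usual exponential term.

Restrict $z$ to the eigenspace $\mathcal P^\vee\subset\operatorname{Lie}A$, and let $\vartheta_{\epsilon,r}$ be the Taylor term of degree $r$ in $z$.

*Holomorphy.* We must show that $Q(z)$ is holomorphic when $z$ is a holomorphic section of $\mathcal P^\vee$. Put $\varphi=(\operatorname{Im}\Omega)^{-1}\bar z$. Differentiation shows that $\bar\partial Q(z)$ is a constant times the conjugate of ${}^t\varphi\,d\Omega\,\varphi$. Up to a constant, this last form is the Kodaira–Spencer image of $\varphi\otimes\varphi$.

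The covector $\varphi$ is pairing with $z$ under the hermitian Riemann form. The two eigenspaces of $\operatorname{Lie}A$ are orthogonal for that form, so $\varphi\in\mathcal P$. Kodaira–Spencer vanishes on $\mathcal P\otimes\mathcal P$, because $H_{\bar\tau}$ is isotropic and horizontal. So $\bar\partial Q(z)=0$.

*Spanning.* Suppose a linear functional on the chosen fibre of $\operatorname{Sym}^r\mathcal P$ kills $\vartheta_{\epsilon,r}$ for all $\epsilon\in\mathbb Z[1/2]^{2g}$. By continuity it does so for all real $\epsilon$. Taking Fourier coefficients in $\epsilon''$, it kills the degree $r$ term of $\exp(\pi Q(z)/2+2\pi i\,{}^t\nu z)$ for every $\nu\in\mathbb R^g$.

Taking the top degree in $\nu$, it kills every $({}^t\nu z)^r$, so it is zero. Thus finitely many $\vartheta_{\epsilon,r}$ span the fibre. We increase the level at $2$ so that the transformation law applies to them.

*The multiplier.* Both $J$ and $\mathcal L$ define square roots of $\det\omega\cong\mathcal L^2$. They therefore differ by a character $\chi:\Gamma\to\{\pm1\}$.

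The metaplectic cover splits continuously over the adelic unitary group, compatibly with Weil's splitting over rational points [GR, Prop. 3.1.1]. Over the perfect group $SU(n,1)$ the splitting is unique, so it is the one given by $\mathcal L$. Hence every theta constant with rational characteristic, viewed as a section of $\mathcal L$ on $\mathfrak B$, is invariant under a congruence subgroup. These constants do not all vanish, so $\chi$ is trivial on a congruence subgroup.

By strong approximation, $\chi$ is a continuous character of the adelic closure of $\Gamma$, which has $SU(\mathbb Z_p)$ as a direct factor. This factor is generated by its pro-$p$ subgroups, and $p$ is odd, so $\chi$ is trivial on it. Increasing the level away from $p$ therefore kills $\chi$. ∎

By Pieri's rule, $(\operatorname{Sym}^r\mathcal P)^{\otimes(n-1)}$ surjects onto
$$\operatorname{Sym}^r(\wedge^{n-1}\mathcal P)\cong\mathcal L^r\otimes\operatorname{Sym}^r(\mathcal P^\vee).$$
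So Lemma 4 gives a nonzero section of $\mathcal L^{r+n-1}\otimes\operatorname{Sym}^r(\mathcal P^\vee)$. Applied with $r=0$, it also gives a nonzero section of $\mathcal L$.

Taking products, we obtain a nonzero section of $\mathcal L^a\otimes\operatorname{Sym}^r(\mathcal P^\vee)$ in every case of Theorem C(4). Extend it by zero to the other components. By Koecher's principle and GAGA it is algebraic on the toroidal compactification. Semicontinuity on the integral model gives a nonzero section over $\kappa$. Its image under $\Phi$ is a nonzero element of $\ker(\Theta|M_k)$. ∎

The Corollary follows on putting $k_0=p-r$ and $k_1=a-1$.

## 7. Theta cycles

**Lemma 5.** We have $\Theta^p=h\Theta$.

*Proof.* Work on $\mathbb B$, with tautological frame $q$. Define $c\in C_\tau$ by $\langle c,y\rangle q^{(p)}=Vy$ for $y\in H_{\bar\tau}$. Then $c$ is horizontal, and $\nabla_\Theta q=c$ by Lemma 1.

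The derivation $\Theta^p$ kills the $w_i$, so $\Theta^p=\eta\Theta$ for a function $\eta$. The $p$-curvature $\Psi=\nabla_\Theta^p-\nabla_{\Theta^p}$ therefore sends $q$ to $-\eta c$.

Let $B(e,e')=\langle\nabla_\Theta e,e'\rangle$ be the symmetric Kodaira–Spencer form on $\omega$. Katz's formula for the $p$-curvature [Ka1, Thm. 3.2] says that
$$\langle\Psi q,y\rangle=-B^{(p)}(Vq,Vy).$$
Choose $y$ with $Vy=q^{(p)}$. Then $\eta=B^{(p)}(Vq,q^{(p)})$. For $e\in\mathcal P$ we have $B(e,q)=\langle c,e\rangle=Ve/q^{(p)}$. Hence $\eta=V^{(p)}Vq/q^{(p^2)}=h$. ∎

**Proof of Theorem D.**

(1) Work over $\widehat{\mathcal O}_{X,x}$ with the notation (2), and write $\Theta\ell=\alpha\ell^{p+2}$. Since $\Theta(u_i\ell^{-1})=0$,
$$\Theta=\alpha\,\ell^{p+1}\Big(\ell\frac{\partial}{\partial\ell}+\sum_iu_i\frac{\partial}{\partial u_i}\Big).\tag{4}$$
As $\Theta$ vanishes nowhere on $\mathbb B$, the function $\alpha$ is a unit. By (4),
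$$\Theta^i\ell\equiv i!\,\alpha(x)^i\ell^{1+i(p+1)}\pmod{(u_1,\dots,u_n)}.$$
So $t=-\Theta^{p-2}\ell/\Theta^{p-1}\ell$ is a unit of weight $-(p+1)$. By Lemma 5, $\Theta t\equiv-1\pmod h$.

Using Hensel's lemma, replace $\ell$ by a generator with $\ell^{-(p+1)}=t$. For this generator $\Theta t=-\alpha$, so $\alpha\equiv1\pmod h$. Now (4) gives the required congruence, for any basis of $\mathcal P$.

It remains to normalize $h$. Write $u^*=Su$ with $S\in GL_n(\widehat{\mathcal O}_{X,x})$. Changing the basis of $\mathcal P$ by $\gamma$ replaces $S$ by ${}^t\gamma S\gamma^{(p)}$. The map $\gamma\mapsto{}^t\gamma\gamma^{(p)}$ on $GL_n$ is étale and surjective by Lang's theorem, so we can arrange $S=1$. Then (2) gives $h=(\sum u_i^{p+1})\ell^{p^2-1}$.

(2) Since $\Theta h=0$, we may iterate part 1 on $Z$. This gives
$$(\Theta^if)|_Z=\sum_j(k+j)(k+j+1)\cdots(k+j+i-1)\,f_{x,j}\,\ell^{k+i(p+1)}.$$
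This expansion vanishes exactly when $i>[-k-j]$ for every $j$ with $f_{x,j}\ne0$.

The divisor $Z$ is reduced, and each of its components contains a superspecial point. So $h\mid\Theta^if$ exactly when these expansions vanish for all superspecial $x$. This is the stated formula.

(3) Let $\mathrm{Fr}$ be the absolute Frobenius of $Z$, and let $\mathcal K_{k,d}\subset\mathrm{Fr}_*(\mathcal L^k|_Z)$ be the kernel of $\Theta^d$. Since $\Theta$ is linear over $p$-th powers, this sheaf is coherent, and $\mathcal K_{k+p,d}=\mathcal K_{k,d}\otimes\mathcal L$.

Let $1\le d\le p$, and choose $j\ge0$ with $[-k-j]=d-1$. The element $u_1^j\ell^k$ is nonzero in the completion of $Z$ at a superspecial point, because $n\ge2$. By part 1 and flatness of completion, $\mathcal K_{k,d}\ne\mathcal K_{k,d-1}$.

For large $k$ the sheaf $\mathcal K_{k,d}$ is globally generated, by Lemma 2. It therefore has a global section outside $\mathcal K_{k,d-1}$.

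Also, $M_k\to H^0(Z,\mathcal L^k)$ is surjective for large $k$. To see this, choose $e$ such that $\mathcal L^e$ extends to an ample bundle on $X^*$. Extend $\mathcal L^0,\dots,\mathcal L^{e-1}$ coherently to $X^*$, and apply Serre vanishing to the kernels of restriction to $Z$.

Lifting the section gives $f\in M_k$ with $d(f)=d$. If $d\ge2$, then $d(\Theta f)=d-1$, which gives the statement about the image of $\Theta$.

(4) If $d(f)<p$, write $\Theta^{p-1}f=hg$ with $g\in M_k$. Lemma 5 gives $h\Theta g=h\Theta f$. By Theorem C(3), $g=f$. ∎
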